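\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\rex}{{\rm ex}}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\bC}{\boldsymbol{\mathfrak C}}
\newcommand{\bD}{\boldsymbol{\mathfrak D}}
\newcommand{\bE}{\boldsymbol{\mathfrak E}}
\newcommand{\bQ}{\boldsymbol{\mathfrak Q}}
\newcommand{\bB}{\mathbf B}
\newcommand{\bR}{\mathbf R}
\newcommand{\bX}{\boldsymbol X}
\newcommand{\bY}{\boldsymbol Y}
\newcommand{\bU}{\boldsymbol U}
\newcommand{\cO}{\mathcal O}
\newcommand{\bO}{\boldsymbol{\mathcal O}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
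\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Specc}{\operatorname{Spec^c}}
\newcommand{\Rings}{\mathbf{C^{\infty}Rings^c}}
\newcommand{\Ringsin}{\mathbf{C^{\infty}Rings^c_{in}}}
\newcommand{\LRS}{\mathbf{LC^{\infty}RS^c}}
\newcommand{\LRSin}{\mathbf{LC^{\infty}RS^c_{in}}}
\newcommand{\Sch}{\mathbf{C^{\infty}Sch^c}}
\newcommand{\Schin}{\mathbf{C^{\infty}Sch^c_{in}}}

\begin{document}
\title{A short construction of the corner functor\\ for $C^\infty$-schemes with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $\bX$ is a $C^\infty$-scheme with corners, its boundary strata of all codimensions assemble into an interior $C^\infty$-scheme with corners $C(\bX)$. Francis-Staite and Joyce proved this, and showed that $C$ is right adjoint to the inclusion of the interior category.

We give a short proof of their theorem, in full generality, starting from the definitions. The main step exhibits the corners of an affine $C^\infty$-scheme with corners as the spectrum of an explicitly presented \emph{interior} $C^\infty$-ring with corners. The two are identified by the Yoneda Lemma.
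\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

If $X$ is a manifold with corners, its boundary $\partial X$ does not depend functorially on $X$, but the disjoint union $C(X)$ of its corners of all codimensions does. Francis-Staite and Joyce \cite{FrJo}, building on \cite{Fran,Joyc}, introduced a category $\Sch$ of \emph{$C^\infty$-schemes with corners}, which contains manifolds with corners together with singular and infinite-dimensional spaces, and extended $C$ to it.

The category $\Sch$ is a full subcategory of the category $\LRS$ of local $C^\infty$-ringed spaces with corners. Each of the two has a non-full subcategory of \emph{interior} objects and morphisms, written $\Schin$ and $\LRSin$. We recall the definitions in \S\ref{s2}. Our aim is a simpler proof of the following result.

\begin{thm}
\label{main}
{\bf(a)} The inclusion $\LRSin\hookrightarrow\LRS$ has a right adjoint $C$. The points of $C(\bX)$ are the pairs $(x,P)$ with $x\in X$ and $P$ a prime ideal of the monoid $\cO^\rex_{X,x}$, and the stalk at $(x,P)$ is $\bO_{X,x}/P$.
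\smallskip

\noindent{\bf(b)} There is a functor $L:\Rings\to\Ringsin$ with natural isomorphisms $C(\Specc\bC)\cong\Specc L(\bC)$. Consequently $C$ restricts to a right adjoint of the inclusion $\Schin\hookrightarrow\Sch$, and this restriction preserves limits.
\smallskip

\noindent{\bf(c)} If $\bC$ is firm, then $\fC_\rex$ has finitely many prime ideals $P$, and $C(\Specc\bC)\cong\coprod_P\Specc(\bC/P)$. The adjunction in {\bf(b)} restricts to firm $C^\infty$-schemes with corners.
\end{thm}

Apart from the functor $L$, this is \cite[Th.s 6.3, 6.11, 6.15 \& 6.17]{FrJo}. Here and below, numbering and comparisons refer to the arXiv version of November 2019.

The hard part is (b). In \cite{FrJo} two complementary idempotents are adjoined to the monoid $\fC_\rex$ for each of its elements. The spectrum of the result is compared with $C(\Specc\bC)$ on points, then on open sets, then on structure sheaves \cite[Th.~6.6, Lem.s 6.7--6.9]{FrJo}. The idempotents create zero divisors, so a further theorem \cite[Th.~5.28]{FrJo} is needed to find an interior ring with the same spectrum. That theorem rests on the theory of semi-complete $C^\infty$-rings with corners \cite[\S 5.5]{FrJo}, and through it on the isomorphism $\Spec\circ\,\Gamma\circ\Spec\cong\Spec$ of \cite{Joyc}. Both stages use an explicit description of localized monoids \cite[Prop.~4.33]{FrJo}.

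We need none of these results. On an interior space, a $[0,\infty)$-valued section $s$ amounts to an open and closed set, where the germs of $s$ are nonzero, together with the section $u$ equal to $s$ on that set and to $1$ elsewhere. The passage from $s$ to $u$ is not multiplicative, but its defect is again a section with nonzero germs, and is determined by two equations. Taking these defects as extra generators gives a presentation that is interior from the outset, and whose spectrum has the universal property of the corners.

Here is the plan of the paper, with the sources of the ideas used.

\subsubsection*{Section \ref{s2}. Background on $C^\infty$-schemes with corners}

We state the definitions of \cite{FrJo} and prove the facts about them that we need, including the universal property of the spectrum. No result of \cite{FrJo} or \cite{Joyc} is assumed. Beyond elementary algebra and sheaf theory, we quote only Seeley's extension theorem. The facts in this section are known from \cite[\S 4--\S 5]{FrJo}, but we prove them without computing any quotient or localization. The spectrum of a $C^\infty$-ring and its universal property go back to Dubuc \cite{Dubu}. Working with a ring, a monoid and a map between them is the viewpoint of positive log geometry, as in Gillam and Molcho \cite{GiMo} and Steffens \cite[\S 5.1.1]{Stef}.

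\subsubsection*{Section \ref{s3}. The corner functor}

We prove (a), (b) and (c) in turn. The space of pairs $(x,P)$ in \S\ref{s31} is that of \cite[Def.~6.1]{FrJo}. Its universal property is checked as for the localization of ringed spaces in Gillam \cite{Gill}, who traces that construction to Chevalley and Hakim. Recording a prime ideal by idempotents is also an idea of \cite[Def.~6.5]{FrJo}. The new ingredient is the presentation of $L(\bC)$ in \S\ref{s32}, in which the idempotents are kept out of the monoid. For a related study of faces of log schemes with finitely generated charts, see Poiret and Ranganathan \cite{PoRa}.

\section{Background on $C^\infty$-schemes with corners}
\label{s2}

\subsection{$C^\infty$-rings with corners}
\label{s21}

Let $E=\R^k\times[0,\infty)^l$, with coordinates $y_1,\ldots,y_l$ on the second factor. A map $f:E\to\R$ is \emph{smooth} if all its derivatives, one-sided where necessary, exist and are continuous. By Seeley's theorem \cite{Seel}, applied in each $y_j$, such an $f$ extends to a smooth function on $\R^{k+l}$. A map $g:E\to[0,\infty)$ is \emph{exterior} if near each point it is either zero, or a monomial in the $y_j$ times a positive smooth function. As $E$ and its faces $\{y_j=0\}$ are connected, this means that globally
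\begin{equation}
g=0\qquad\text{or}\qquad g=y_1^{r_1}\cdots y_l^{r_l}\,e^h,\quad r_j\in\mathbb N,\quad h:E\to\R\text{ smooth.}
\label{ext}
\end{equation}

\begin{dfn}
\label{ring}
A \emph{pre $C^\infty$-ring with corners} is a pair of sets $\bC=(\fC,\fC_\rex)$ with an operation $\Phi_f:\fC^k\times\fC_\rex^l\to\fC$ for each smooth $f$, and an operation $\Psi_g:\fC^k\times\fC_\rex^l\to\fC_\rex$ for each exterior $g$. Coordinate functions must act as projections, and composites of maps as composites of operations. A \emph{morphism} is a pair of maps preserving the operations. We denote both maps by one letter.

In particular $\fC$ is a $C^\infty$-ring, and so an $\R$-algebra; we write $f(a_1,\ldots,a_k)$ for $\Phi_f(a_1,\ldots,a_k)$. Under multiplication $\fC_\rex$ is a commutative monoid with a zero element $0$. The inclusion $[0,\infty)\hookrightarrow\R$ gives a map $\alpha:\fC_\rex\to\fC$ preserving $0$, $1$ and products. The exponential gives a map $\exp:\fC\to\fC_\rex^\times$ into the group of units, with $\alpha(\exp a)=e^a$.

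We call $\bC$ a \emph{$C^\infty$-ring with corners} if $\alpha$ is injective on $\fC_\rex^\times$, that is,
\begin{equation}
mn=1\ \text{ and }\ \alpha(m)=1\quad\Longrightarrow\quad m=1\qquad(m,n\in\fC_\rex).
\label{rule}
\end{equation}
These form the category $\Rings$.
\end{dfn}

\begin{dfn}
\label{classes}
Let $\bC\in\Rings$. A \emph{prime ideal} is a subset $P\subset\fC_\rex$ containing $0$ but not $1$, such that $mn\in P$ if and only if $m\in P$ or $n\in P$. For a morphism $\phi:\bC\to\bD$ we put $\ker\phi=\{m\in\fC_\rex:\phi(m)=0\}$.
\begin{itemize}
\item[(i)] $\bC$ is \emph{interior} if $\{0\}$ is a prime ideal. A morphism $\phi$ between interior objects is \emph{interior} if $\ker\phi=\{0\}$. This defines $\Ringsin$.
\item[(ii)] $\bC$ is \emph{firm} if the monoid $\fC_\rex/\fC_\rex^\times$ is finitely generated.
\item[(iii)] An \emph{$\R$-point} of $\bC$ is a $C^\infty$-ring morphism $x:\fC\to\R$. For $m\in\fC_\rex$ we write $x(m)=x(\alpha(m))$. We call $\bC$ \emph{local} if it has an $\R$-point $\ev$ such that every $c$ in $\fC$ or $\fC_\rex$ with $\ev(c)\ne0$ is invertible there.
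\end{itemize}
If $\bC$ is local then $\fC$ is a local ring, and $\ev$ is its only $\R$-point. Also \eqref{rule} gives
\begin{equation}
\alpha(m)=1\quad\Longrightarrow\quad m=1\qquad\text{when $\bC$ is local.}
\label{one}
\end{equation}
\end{dfn}

\begin{lem}
\label{morph}
Let $\bC,\bD\in\Rings$. A pair of maps $\phi:\fC\to\fD$, $\phi:\fC_\rex\to\fD_\rex$ is a morphism if and only if the first is a $C^\infty$-ring morphism, the second preserves $0$, $1$ and products, and $\alpha\circ\phi=\phi\circ\alpha$.
\end{lem}

\begin{proof}
The conditions are clearly necessary. If they hold, the units $\phi(\exp a)$ and $\exp\phi(a)$ have the same image under $\alpha$, so they are equal. By Seeley's theorem each $\Phi_f$ is a composite of $\alpha$ and a $C^\infty$-ring operation. By \eqref{ext} each $\Psi_g$ is a composite of $0$, $1$, products, $\exp$ and some $\Phi_h$. So $\phi$ preserves them all.
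\end{proof}

Two small examples will serve as test objects.

\begin{ex}
\label{test}
{\bf(a)} The pair $\bR=(\R,[0,\infty))$ is a $C^\infty$-ring with corners. Let $x$ be an $\R$-point of $\bC$, and choose smooth $f:\R\to\R$ with zero set $[0,\infty)$. For $m\in\fC_\rex$ we have $f(\alpha(m))=0$, so $f(x(m))=0$ and $x(m)\geqslant0$. By Lemma \ref{morph}, $x$ is therefore a morphism $\bC\to\bR$.
\smallskip

\noindent{\bf(b)} By \eqref{ext}, whether an exterior map vanishes at a point depends only on which $y_j$ vanish there. We may therefore collapse $\R$ and $(0,\infty)$ to points in $\bR$, and obtain a $C^\infty$-ring with corners $\bB=(\{0\},\{0,1\})$. By Lemma \ref{morph}, the map $\chi\mapsto\ker\chi$ is a bijection from morphisms $\bC\to\bB$ to prime ideals of $\fC_\rex$. We write $\chi_P$ for the morphism with kernel $P$.
\end{ex}

\subsection{Generators, relations, and localization}
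\label{s22}

We use presentations in the usual sense of universal algebra. Suppose given a set of generators, each of type $\R$ or $[0,\infty)$, and a set of equations between terms in them. Identify two terms if their equality can be deduced in finitely many steps from these equations, the identities of Definition \ref{ring}, and the rule \eqref{rule}. The classes of terms form a $C^\infty$-ring with corners $\bD$, and by construction:
\begin{itemize}
\item[(P1)] Morphisms $\bD\to\bE$ in $\Rings$ correspond to solutions of the equations in $\bE$.
\item[(P2)] Each element of $\bD$ is a term in the generators. So by \eqref{ext}, each nonzero element of $\fD_\rex$ is a unit times a monomial in the generators of type $[0,\infty)$.
\item[(P3)] Any equality of terms in $\bD$ follows from finitely many of the equations. It then holds for every solution of those equations, in any $\bE\in\Rings$.
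\end{itemize}
To add generators or relations to a given $\bC$, we start from the presentation of $\bC$ by all its elements and all the equations they satisfy.

\begin{dfn}
For a prime ideal $P\subset\fC_\rex$, define $\pi_P:\bC\to\bC/P$ by imposing the relations $p=0$ for $p\in P$. (This is written $\bC/{\sim_P}$ in \cite{FrJo}.) For an $\R$-point $x$, define the \emph{localization} $\pi_x:\bC\to\bC_x$ by adjoining an inverse for each $c$ in $\fC$ or $\fC_\rex$ with $x(c)\ne0$.
\end{dfn}

\begin{lem}
\label{quot}
The morphism $\pi_P$ is surjective with kernel $P$, and $\bC/P$ is interior. If $\bC$ is firm, or local, then so is $\bC/P$.
\end{lem}

\begin{proof}
Surjectivity holds by (P2), and implies the claim on firmness. By (P1) we have $\chi_P=\chi\circ\pi_P$ for some $\chi:\bC/P\to\bB$. Then $\ker\chi=\pi_P(P)=\{0\}$, so $\{0\}$ is prime and $\ker\pi_P=\ker\chi_P=P$. If $\bC$ is local then $\ev:\bC\to\bR$ kills $P$, as $P$ contains no units, and so descends to $\bC/P$. An element of $\bC/P$ with nonzero value is the image of an invertible element, so $\bC/P$ is local.
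\end{proof}

\begin{lem}
\label{loc}
The morphism $\pi_x$ is surjective, and $\bC_x$ is local with $\ev\circ\pi_x=x$. If $\bC$ is interior then so are $\bC_x$ and $\pi_x$.
\end{lem}

\begin{proof}
Let $a\in\fC$ with $x(a)\ne0$. Choose smooth $g,h:\R\to\R$ such that $h(x(a))=1$, and $t^2e^{g(t)}=1$ on the support of $h$. Then $h(a)(a^2e^{g(a)}-1)=0$ in $\fC$, and $h(a)$ becomes invertible in $\bC_x$. Hence $a^2e^{g(a)}=1$ in $\bC_x$. If moreover $a=\alpha(m)$, then $m^2\exp g(a)$ becomes a unit on which $\alpha$ is $1$, so it becomes $1$ by \eqref{rule}. Thus the adjoined inverses are the images of $a\,e^{g(a)}$ and $m\exp g(a)$, and $\pi_x$ is surjective by (P2).

By (P1), $x:\bC\to\bR$ descends to $\bC_x$. An element of $\bC_x$ with nonzero value is the image of an element that we inverted, so $\bC_x$ is local. If $\bC$ is interior then $\chi_{\{0\}}$ also descends, to $\chi:\bC_x\to\bB$, because the elements of $\fC_\rex$ that we inverted are nonzero, and everything in the zero ring is invertible. By surjectivity $\ker\chi=\{0\}$, so $\bC_x$ is interior and $\ker\pi_x=\{0\}$.
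\end{proof}

\subsection{Local $C^\infty$-ringed spaces with corners}
\label{s23}

\begin{dfn}
\label{space}
An object $\bX=(X,\bO_X)$ of $\LRS$ is a topological space with a sheaf $\bO_X=(\cO_X,\cO_X^\rex)$ of $C^\infty$-rings with corners whose stalks are local. Stalks are computed on the underlying sheaves of sets. A morphism $f:\bY\to\bX$ is a continuous map together with a sheaf morphism $f^\sharp:f^{-1}\bO_X\to\bO_Y$.

For a section $s$ we write $s_x$ for its germ, $s(x)=\ev(s_x)$ for its value, and $f^*s$ for its pullback. Uniqueness of $\ev$ gives $(f^*s)(y)=s(f(y))$. The set where $s(x)\ne0$ is open, as it is the set where $s_x$ is invertible.

For $s\in\cO_X^\rex(U)$ the set
\[
N(s)=\{x\in U:s_x\ne0\}
\]
is closed in $U$. We call $\bX$ \emph{interior} if its stalks are interior and every $N(s)$ is also open. A morphism between interior objects is \emph{interior} if its stalk maps are interior. This defines $\LRSin$. On an interior space we call $s\in\cO_X^\rex(U)$ an \emph{interior section} if $N(s)=U$. Units, and products of interior sections, are interior.
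\end{dfn}

The next lemma supplies the structure sheaves of both $\Specc\bC$ and $C(\bX)$.

\begin{lem}
\label{sheaf}
Let $\mathcal F$ be a sheaf of $C^\infty$-rings with corners on a space $Z$, and let $q_z:\mathcal F_z\to\bQ_z$ be surjective morphisms for $z\in Z$. Suppose that $\{z:q_z(s_z)=q_z(t_z)\}$ is open for all local sections $s,t$. Let $\mathcal Q$ be the sheaf of families $(\sigma_z\in\bQ_z)$ that are locally of the form $(q_z(s_z))$. Then:
\begin{itemize}
\item[{\bf(a)}] The stalk of $\mathcal Q$ at $z$ is $\bQ_z$.
\item[{\bf(b)}] Let $g:Y\to Z$ be continuous. A sheaf morphism $g^{-1}\mathcal F\to\mathcal G$ whose stalk at each $y$ factors through $q_{g(y)}$ factors uniquely through $g^{-1}\mathcal Q$.
\end{itemize}
\end{lem}

\begin{proof}
Evaluation $\mathcal Q_z\to\bQ_z$ is surjective as $q_z$ is, and injective by the openness assumption. For (b), sections of $g^{-1}\mathcal Q$ lift locally to $g^{-1}\mathcal F$ by (a). The images in $\mathcal G$ of any two lifts have the same germs, so these images glue.
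\end{proof}

\subsection{The spectrum functor}
\label{s24}

\begin{dfn}
\label{spec}
Let $X_\fC$ be the set of $\R$-points of $\bC$, with the topology generated by the sets $U_a=\{x:x(a)\ne0\}$ for $a\in\fC$. By (P3), an equality $\pi_x(c)=\pi_x(c')$ uses only finitely many of the adjoined inverses, so it persists for all $\R$-points near $x$. Lemma \ref{sheaf} therefore applies to the constant sheaf $\bC$ and the surjections $\pi_x$. It gives a sheaf on $X_\fC$ with stalks $\bC_x$, and so an object $\Specc\bC$ of $\LRS$. Each element $c$ of $\bC$ defines a global section $(\pi_x(c))$, which we also call $c$.

The category $\Sch$ is the full subcategory of $\LRS$ of objects locally isomorphic to spectra. Such an object is \emph{firm} if the rings can be chosen firm. The category $\Schin$ is the full subcategory of $\LRSin$ of objects locally isomorphic to $\Specc\bC$ with $\bC$ interior.
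\end{dfn}

\begin{prop}
\label{adj}
{\bf(a)} For $\bY\in\LRS$, the formula $\phi(c)=f^*c$ gives a bijection between morphisms $f:\bY\to\Specc\bC$ and morphisms $\phi:\bC\to\bO_Y(Y)$.
\smallskip

\noindent{\bf(b)} If $\bC$ is interior then so is $\Specc\bC$. If $\bY$ is interior too, then $f$ is interior if and only if $\phi(m)$ is an interior section for every nonzero $m\in\fC_\rex$.
\end{prop}

\begin{proof}
For (a), any $f$ inducing $\phi$ must satisfy
\[
f(y)(a)=\phi(a)(y),\qquad f_y^\sharp(\pi_{f(y)}(c))=\phi(c)_y,
\]
so there is at most one. Given $\phi$, the first formula defines a map $f:Y\to X_\fC$. It is continuous, as $f^{-1}(U_a)=\{y:\phi(a)(y)\ne0\}$. Since $\bO_{Y,y}$ is local, the morphism $c\mapsto\phi(c)_y$ factors through $\pi_{f(y)}$. Lemma \ref{sheaf}(b) now provides $f^\sharp$.

For (b), Lemma \ref{loc} shows that the stalks are interior, and that $N(m)=X_\fC$ for $m\ne0$. Every section $s$ of the monoid sheaf is locally some $m\in\fC_\rex$, so $N(s)$ is open. The last claim follows from the second formula, as $\pi_{f(y)}$ is surjective and interior.
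\end{proof}

For $\psi:\bC\to\bD$, the morphism $\Specc\psi:\Specc\bD\to\Specc\bC$ is the one that pulls $c$ back to $\psi(c)$. So the bijection in (a) is natural in both $\bY$ and $\bC$.

\section{The corner functor}
\label{s3}

\subsection{Corners of $C^\infty$-ringed spaces with corners}
\label{s31}

\begin{dfn}
\label{corner}
For $\bX\in\LRS$, let $C(X)$ be the set of pairs $(x,P)$ with $x\in X$ and $P\subset\cO_{X,x}^\rex$ prime, and put $\Pi(x,P)=x$. Give $C(X)$ the topology generated by the sets
\begin{equation}
\{(x,P):x\in U,\ s_x\in P\}\quad\text{and}\quad\{(x,P):x\in U,\ s_x\notin P\},
\label{top}
\end{equation}
for $U\subseteq X$ open and $s\in\cO_X^\rex(U)$. Taking $s=0$ shows that $\Pi$ is continuous.

We apply Lemma \ref{sheaf} to $\Pi^{-1}\bO_X$ and the surjections $\pi_P:\bO_{X,x}\to\bO_{X,x}/P$. To check its hypothesis, let $s,t$ be sections of $\bO_X$ near $x$ with $\pi_P(s_x)=\pi_P(t_x)$. By (P3) this follows from finitely many equations between germs at $x$, and finitely many relations $(p_j)_x=0$ with $(p_j)_x\in P$. Choose a neighbourhood $U$ of $x$ on which all the germs involved are represented and the former equations hold. Then $\pi_{P'}(s_{x'})=\pi_{P'}(t_{x'})$ whenever $x'\in U$ and all $(p_j)_{x'}$ lie in $P'$, and these conditions define an open neighbourhood of $(x,P)$.

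We obtain a sheaf on $C(X)$ with stalks $\bO_{X,x}/P$. By Lemma \ref{quot} these are local, so we have an object $C(\bX)$ and a morphism $\Pi:C(\bX)\to\bX$ in $\LRS$. By construction $C(\bU)=\Pi^{-1}(\bU)$ for open $\bU\subseteq\bX$.
\end{dfn}

\begin{thm}
\label{thmA}
The space $C(\bX)$ is interior. For every morphism $f:\bY\to\bX$ in $\LRS$ with $\bY$ interior, there is a unique interior morphism $g:\bY\to C(\bX)$ with $\Pi\circ g=f$. Hence Theorem \ref{main}(a) holds.
\end{thm}

\begin{proof}
By Lemma \ref{quot} the stalks of $C(\bX)$ are interior, and $N(\Pi^*s)$ is the second set in \eqref{top}, which is open. Every section of $\cO_{C(X)}^\rex$ is locally some $\Pi^*s$, so $C(\bX)$ is interior.

For $y\in Y$ put $P_y=\ker f_y^\sharp$. This is prime, as $\bO_{Y,y}$ is interior. Suppose $\Pi\circ g=f$ and $g(y)=(f(y),P)$. Then $f_y^\sharp=g_y^\sharp\circ\pi_P$, with $\pi_P$ surjective of kernel $P$. So $g_y^\sharp$ is interior if and only if $P=P_y$.

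We must therefore take $g(y)=(f(y),P_y)$. The preimages of the sets \eqref{top} under this map are $f^{-1}(U)\setminus N(f^*s)$ and $N(f^*s)$. Both are open as $\bY$ is interior, so $g$ is continuous. Each $f_y^\sharp$ factors through $\pi_{P_y}$, so Lemma \ref{sheaf}(b) gives a unique $g^\sharp$ with $\Pi\circ g=f$, and it is interior by the previous paragraph. This universal property makes $C$ a functor, right adjoint to the inclusion, with counit $\Pi$.
\end{proof}

\subsection{Corners of $C^\infty$-schemes with corners}
\label{s32}

We come to the main construction.

\begin{dfn}
\label{L}
For $\bC\in\Rings$, let $L(\bC)$ be the $C^\infty$-ring with corners with generators $[a],\epsilon_m$ of type $\R$ and $u_m,w_{m,n}$ of type $[0,\infty)$, for $a\in\fC$ and $m,n\in\fC_\rex$, and relations
\begin{gather}
[f(a_1,\ldots,a_k)]=f([a_1],\ldots,[a_k])\quad\text{for smooth }f:\R^k\to\R,\ k\geqslant0,
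\label{r1}\\
\epsilon_m^2=\epsilon_m,\qquad\epsilon_0=0,\qquad\epsilon_1=1,\qquad\epsilon_{mn}=\epsilon_m\epsilon_n,
\label{r2}\\
\epsilon_m\,\alpha(u_m)=[\alpha(m)],\qquad(1-\epsilon_m)(\alpha(u_m)-1)=0,
\label{r3}\\
u_mu_n=u_{mn}w_{m,n},\qquad\epsilon_{mn}(\alpha(w_{m,n})-1)=0.
\label{r4}
\end{gather}

The only relation of type $[0,\infty)$ is the first in \eqref{r4}. Hence there is a morphism $\chi:L(\bC)\to\bB$ sending every $u_m$ and $w_{m,n}$ to $1$. By (P2) its kernel is $\{0\}$. So $L(\bC)$ is interior, and its nonzero monoid elements are exactly the units times monomials in the $u_m,w_{m,n}$.

A morphism $\psi:\bC\to\bD$ acts on the indices $a,m,n$, taking generators to generators and relations to relations. It therefore induces an interior morphism $L(\bC)\to L(\bD)$. This defines a functor $L:\Rings\to\Ringsin$.
\end{dfn}

\begin{thm}
\label{thmB}
There are bijections
\[
\Hom_{\LRS}(\bY,\Specc\bC)\cong\Hom_{\LRSin}(\bY,\Specc L(\bC)),
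\]
natural in $\bY\in\LRSin$ and $\bC\in\Rings$. Hence Theorem \ref{main}(b) holds.
\end{thm}

\begin{proof}
By Proposition \ref{adj}, the left hand side is the set of morphisms $\phi:\bC\to\bO_Y(Y)$. By the same proposition and (P1), the right hand side is the set of solutions of \eqref{r1}--\eqref{r4} in $\bO_Y(Y)$ in which all $u_m,w_{m,n}$ are interior sections.

Given $\phi$, put $Y_m=N(\phi(m))$. As $\bY$ is interior, these sets are open and closed, and
\begin{equation}
Y_0=\emptyset,\qquad Y_1=Y,\qquad Y_{mn}=Y_m\cap Y_n.
\label{sets}
\end{equation}
Let $[a]=\phi(a)$, let $\epsilon_m\in\cO_Y(Y)$ be $1$ on $Y_m$ and $0$ elsewhere, and define interior sections
\begin{equation}
u_m=\begin{cases}\phi(m)&\text{on }Y_m,\\ 1&\text{on }Y\setminus Y_m,\end{cases}\qquad
w_{m,n}=\begin{cases}1&\text{on }Y_{mn},\\ u_mu_n&\text{on }Y\setminus Y_{mn}.\end{cases}
\label{to}
\end{equation}
Then \eqref{r1} is clear, and \eqref{r2} follows from \eqref{sets}. Equation \eqref{r3} holds since $u_m=\phi(m)$ on $Y_m$, while $\phi(m)=0$ and $u_m=1$ off $Y_m$. Equation \eqref{r4} holds since $u_mu_n=\phi(mn)=u_{mn}$ on $Y_{mn}$, while $u_{mn}=1$ off $Y_{mn}$.

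Conversely, take a solution with all $u_m,w_{m,n}$ interior. The only idempotents of a local ring are $0$ and $1$. So by \eqref{r2}, each $\epsilon_m$ is $1$ on an open and closed set $Y_m$ and $0$ elsewhere, and \eqref{sets} holds. Applying \eqref{one} in the stalks to \eqref{r3} and \eqref{r4}, and using $[1]=1$, gives
\begin{equation}
u_1=1,\qquad u_m=1\ \text{ on }Y\setminus Y_m,\qquad w_{m,n}=1\ \text{ on }Y_{mn}.
\label{forced}
\end{equation}
Define
\begin{equation}
\phi(a)=[a],\qquad\phi(m)=\begin{cases}u_m&\text{on }Y_m,\\ 0&\text{on }Y\setminus Y_m.\end{cases}
\label{from}
\end{equation}
On $\fC$ this is a $C^\infty$-ring morphism by \eqref{r1}. On $\fC_\rex$ it preserves $0$ and $1$. The sections $\phi(m)\phi(n)$ and $\phi(mn)$ agree on $Y_{mn}$ by \eqref{r4} and \eqref{forced}, and both vanish elsewhere. Finally $\alpha(\phi(m))=\epsilon_m\alpha(u_m)=\phi(\alpha(m))$ by \eqref{r3}. So $\phi$ is a morphism by Lemma \ref{morph}.

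These constructions are inverse. Starting from $\phi$, equation \eqref{from} clearly returns $\phi$. Starting from a solution, we have $N(\phi(m))=Y_m$ as $u_m$ is interior, so we recover $\epsilon_m$. By \eqref{forced} we recover $u_m$, and also $w_{m,n}$ on $Y_{mn}$. Off $Y_{mn}$ we have $u_{mn}=1$, so \eqref{r4} gives $w_{m,n}=u_mu_n$, as in \eqref{to}. Equation \eqref{from} commutes with pullback in $\bY$ and with morphisms in $\bC$, so the bijection is natural.

By Theorem \ref{thmA} and the Yoneda Lemma, $C(\Specc\bC)\cong\Specc L(\bC)$ in $\LRSin$, naturally in $\bC$. If $\bX$ is covered by open sets $\bU\cong\Specc\bC$, then $C(\bX)$ is covered by the open sets $C(\bU)\cong\Specc L(\bC)$, with $L(\bC)$ interior. Thus $C$ maps $\Sch$ to $\Schin$. These are full subcategories of $\LRS$ and $\LRSin$, so the adjunction restricts to them. The restriction of $C$ preserves limits, being a right adjoint.
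\end{proof}

\begin{rem}
{\bf(a)} The generators $w_{m,n}$ are there to say that $u_mu_n=u_{mn}$ \emph{on $Y_{mn}$ only}. Imposing this equation everywhere would force $u_m=1$ in every solution, by taking $n=0$. Multiplying it by an idempotent of the monoid would introduce a section that is not interior.
\smallskip

\noindent{\bf(b)} The inclusion $\Ringsin\hookrightarrow\Rings$ has no left adjoint \cite[Th.~4.20(d)]{FrJo}. This is consistent with Theorem \ref{thmB}, as \eqref{to} and \eqref{from} glue sections of a sheaf, which cannot be done in an abstract interior $C^\infty$-ring with corners.
\end{rem}

\subsection{Corners of firm $C^\infty$-schemes with corners}
\label{s33}

\begin{thm}
\label{thmC}
Let $\bC$ be firm. Then $\fC_\rex$ has finitely many prime ideals $P$, and there is an isomorphism $\coprod_P\Specc(\bC/P)\cong C(\Specc\bC)$ which identifies $\Pi$ with the morphisms $\Specc\pi_P$. Hence Theorem \ref{main}(c) holds.
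\end{thm}

\begin{proof}
Choose $m_1,\ldots,m_k$ generating $\fC_\rex$ modulo units. A prime ideal is determined by which of the $m_j$ it contains, so there are at most $2^k$ of them.

Let $\bY$ be interior, and let $f:\bY\to\Specc\bC$ correspond to $\phi:\bC\to\bO_Y(Y)$. The prime ideal $Q_y=\{m\in\fC_\rex:\phi(m)_y=0\}$ is locally constant in $y$, because the $k$ sets $N(\phi(m_j))$ are open and closed. So $Y$ is the disjoint union of the open sets $Y^P=\{y:Q_y=P\}$.

By Lemma \ref{quot} and Proposition \ref{adj}, the restriction of $f$ to an open set $V\subseteq Y$ lifts to an interior morphism into $\Specc(\bC/P)$ if and only if $\phi(m)|_V$ is zero for $m\in P$ and interior for $m\notin P$, that is, if and only if $V\subseteq Y^P$. The lift is then unique, as $\pi_P$ is surjective. Hence $f$ has a unique interior lift to the interior space $\coprod_P\Specc(\bC/P)$. This is the universal property in Theorem \ref{thmA}, and the isomorphism follows.

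Each $\bC/P$ is firm and interior by Lemma \ref{quot}. So $C$ takes firm $C^\infty$-schemes with corners to firm interior ones, and the adjunction restricts to these full subcategories.
\end{proof}

\begin{ex}
Let $\bC$ consist of the smooth and the exterior functions on $\R^k\times[0,\infty)^l$. It is freely generated by the coordinates. By \eqref{ext} it is firm, and it has one prime ideal $P_S$ for each $S\subseteq\{1,\ldots,l\}$, generated by $0$ and the $y_j$ for $j\in S$. The quotient $\bC/P_S$ is free on the remaining coordinates, so it consists of the functions on the face $\{y_j=0,\ j\in S\}$. Thus Theorem \ref{thmC} gives the disjoint union of the $2^l$ closed faces, as expected for a manifold with corners.
\end{ex}

\end{document}
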